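\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{exam*}{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\mso}{\mathfrak{so}}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bN}{\mathbf N}
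\newcommand{\ba}{\mathbf a}
\newcommand{\vac}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Principal subspaces in types $B_n$ and $F_4$]
{Contractions and modularity of principal subspaces in types $B_n$ and $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find closed formulas for the character of the principal subspace of the
level $k$ vacuum module in types $B_n$ and $F_4$, for every positive integer
$k$. They express the character through unary theta series and level $k$
characters of $\widehat{\msl}_n$ and $\widehat{\mso}_7$, respectively.
The main step is a flat degeneration of the vacuum modules of these two
algebras to subspaces generated by a parabolic nilradical. It follows that the
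characters are modular. At level one in type $B_n$ we obtain a difference of two
lattice theta series divided by $\eta^n$, as predicted by Milas.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\g$ be a complex simple Lie algebra and let $\n$ be the span of its
positive root spaces. For a positive integer $k$ let $L_k(\g)$ be the
irreducible vacuum module of level $k$ over the affine algebra $\widehat\g$,
with vacuum vector $\vac$. A subalgebra $\fa\subset\g$ defines a subspace
\[
W_k(\fa)=U(\fa\otimes t^{-1}\C[t^{-1}])\vac\subset L_k(\g).
\]
The space $W_k(\n)$ is the \emph{principal subspace} of Feigin and Stoyanovsky
\cite{FS}. We are interested in its character
\[
H_{\g,k}(q)=\Tr_{W_k(\n)}q^{L_0}.
\]
This series is known as a fermionic (Nahm) sum, see Theorem~\ref{butorac}.
For $\g=\msl_2$ it is the sum side of an Andrews--Gordon identity, so it becomes
a modular function after multiplication by a power of $q$. In general
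$W_k(\n)$ does not contain the conformal vector, and it is an open problem to
evaluate the sum and to decide whether it is modular. We solve this problem
in types $B_n$ and $F_4$, at all levels.

Put $\fs=\msl_n$ if $\g$ is of type $B_n$, $n\ge2$, and $\fs=\mso_7$ if $\g$ is
of type $F_4$. For $m\in\Z$ set
\[
\chi_m(q)=\Tr_{L(k\Lambda_m)}q^{L_0}.
\]
Here $L(k\Lambda_m)$ is the integrable $\widehat\fs$-module of highest weight
$k\Lambda_m$ and $L_0$ is the Sugawara operator. The index $m$ is read modulo
$n$ for $\msl_n$, and is reduced modulo $2$ to $0$ or $1$ for $\mso_7$.
We write $(y)_\infty=\prod_{i\ge0}(1-yq^i)$ and
$(y)_m=(y)_\infty/(yq^m)_\infty$ for $m\in\Z$.

\begin{thmA}
For all $k\ge1$ and $n\ge2$,
\begin{align*}
H_{B_n,k}(q)&=\frac1{(q)_\infty}\sum_{j\in\Z}(-1)^j
   q^{\frac{j(3j+1)}2+\frac{2kj^2}n}\,\chi_{2j}(q),\\
H_{F_4,k}(q)&=\frac1{(q)_\infty^3}\sum_{j\in\Z}\bigl(1+(k+4)j\bigr)\,
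   q^{\frac{(k+4)j^2}2+j}\,\chi_j(q).
\end{align*}
\end{thmA}

The second theorem explains why $\fs$ appears. Let $\fu\subset\n$ be the
nilradical of the parabolic subalgebra whose Levi factor corresponds to the
short simple roots. In both types $\dim\fu=\dim\fs$. Define a coweight $\xi$ of
$\g$ and a coweight $\varpi$ of $\fs$ by
\[
\begin{array}{lll}
B_n:&\xi=\frac12\al_n^\vee,&\varpi=\mathrm{diag}(0,\dots,0,1)-\frac1n,\\[3pt]
F_4:&\xi=\al_3^\vee+\al_4^\vee,&\varpi=(1,1,1).
\end{array}
\]

\begin{thmB}
The space $L_k(\fs)$ has a filtration whose associated graded space is a
$\fu\otimes\C[t^{\pm1}]$-module isomorphic to $W_k(\fu)$. Moreover,
\[
\Tr_{W_k(\fu)}y^{\xi}q^{L_0}=\Tr_{L_k(\fs)}y^{\varpi}q^{L_0}.
\]
\end{thmB}

From Theorem~A we deduce:

\begin{cor*}
\begin{itemize}
\item[]
\item[i)] The series $q^{-\delta}H_{\g,k}(q)$ is a modular function for a
congruence subgroup, where
\begin{align*}
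\delta&=\frac{k(n^2-1)}{24(k+n)}+\frac k{6(4k+3n)}&&\text{in type }B_n,\\
\delta&=\frac{7k}{8(k+5)}+\frac k{8(k+4)}&&\text{in type }F_4.
\end{align*}
\item[ii)] For $\lambda\in\mathbb R^n$ put $\sigma(\lambda)=\sum\lambda_i$ and
$\|\lambda\|^2=\sum\lambda_i^2+\frac34\sigma(\lambda)^2$. Let
$\lambda_0=\frac1{3n+4}(1,\dots,1)$ and $\eta=q^{1/24}(q)_\infty$. Then
\[
q^{-\delta}H_{B_n,1}(q)=\frac{\Theta_0-\Theta_2}{\eta^n},\qquad
\Theta_\epsilon=\sum_{\substack{\lambda\in\Z^n\\
\sigma(\lambda)\equiv\epsilon\ (4)}}q^{\frac12\|\lambda+\lambda_0\|^2}.
\]
\end{itemize}
\end{cor*}

\begin{exam*}
For $B_3$ and $k=1$ the identity reads
\begin{multline*}
\sum_{\substack{a,b\ge0\\ c\ge d\ge0}}
\frac{q^{a^2+b^2+c^2+d^2-b(a+c+d)}}{(q)_a(q)_b(q)_{c-d}(q)_d}\\
=\frac1{(q)_\infty^3}\sum_{j\in\Z}(-1)^jq^{\frac{j(3j+1)}2}
\sum_{\lambda_1+\lambda_2+\lambda_3=2j}
q^{\frac12(\lambda_1^2+\lambda_2^2+\lambda_3^2)},
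\end{multline*}
and both sides begin with $1+9q+24q^2$. For $F_4$ and $k=1$ the fermionic sum
and the formula of Theorem~A both begin with $1+24q+128q^2$.
\end{exam*}

Let us place these results among earlier ones. The idea of computing a
principal character by contracting a simple Lie algebra is due to Stoyanovsky
\cite{S}, who related $H_{A_{2r},k}$ to $L_k(\mathfrak{sp}_{2r})$. Type
$A_{2r-1}$ was treated by Warnaar and Zudilin \cite{WZ} at level one, and by
Creutzig and Garner at all levels (see \cite[\S1.1]{M}). We contract to $\fu$
rather than to $\n$, and we keep one additional grading. This grading is exactly
what is needed to recover $W_k(\n)$ from $W_k(\fu)$. For $n=2$ the relation
between $W_k(\fu)$ and $L_k(\msl_2)$ goes back to Primc \cite{P}, and
$H_{B_2,1}$ was evaluated by Li and Milas \cite{LM}.

The closest work is that of Milas \cite{M}. That paper, together with its sequel
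and the earlier results quoted in it, establishes modularity at level one in
every type except $B_n$, $n\ge3$. In type $B_n$ he conjectures that the
normalized level one series is a difference of two lattice theta series divided
by $\eta^n$ \cite[\S1.2 and Conjecture~9.1]{M}. Part ii) of the Corollary
establishes a formula of this form, and so settles the last case of level one
modularity. We have not compared our expression with his term by term, and we do
not address the coset interpretation in his Conjecture~9.2. To our knowledge,
Theorem~A is new in type $B_n$, $n\ge3$, for all $k$, and in type $F_4$ for all
$k\ge2$. The remaining types are not treated here.

Two further techniques are borrowed. The argument in Section~\ref{indep} is a
variant of the functional models of \cite{FS} and of Georgiev's use of tensor
powers of the level one module \cite{G}. The expansion of a fermionic sum in
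shifted sums in Section~\ref{final} follows the pattern of the Bailey chain
\cite{A} and of \cite{FFJMM}.

In Section~\ref{defs} we fix the notation and state a presentation and a
fermionic formula for $W_k(\fu)$. Sections~\ref{span} and~\ref{indep} contain
the two bounds which prove them. Theorem~B is proved in Section~\ref{contr}.
Theorem~A and the Corollary are proved in Section~\ref{final}.

\section{Definitions}\label{defs}
From now on $\g$ is of type $B_n$ or $F_4$, and $k$ is fixed. The simple roots
$\al_i$ are numbered as in Bourbaki, so the short ones are $\al_n$ and
$\al_3,\al_4$, respectively. We call an index $i$ long or short according to the
length of $\al_i$. Long roots have squared length $2$. Let $e_i$ be the simple
root vectors, $G$ the adjoint group and $T$ its maximal torus, with Lie algebra
$\ft$. Let $\fb^-$ be the negative Borel subalgebra. By a \emph{long root
vector} we mean any element of the minimal nilpotent orbit.

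Define a grading $\g=\bigoplus_d\g_d$ by giving degree $1$ to the long simple
roots and degree $0$ to the short ones. Then $\fu=\bigoplus_{d>0}\g_d$. Put
\[
\fp^-=\bigoplus_{d\le0}\g_d,\qquad \fm=\n\cap\g_0,\qquad \fl=[\g_0,\g_0].
\]
Thus $\n=\fm\ltimes\fu$, and $\fl$ is $\msl_2$ or $\msl_3$. Let $G_0\subset G$
be the connected subgroup with Lie algebra $\g_0$.

For $x\in T$ we write $z_i=x^{\al_i}$. A coweight $\mu$ and a number
$y\in\C^*$ define a point $y^\mu\in T$. A space $M$ graded by the root lattice
and by $L_0$ has the character $\ch M=\sum\dim M_{\nu,d}\,x^\nu q^d$.
Inequalities between characters are understood coefficientwise. We set
\[
H(x)=\ch W_k(\n),\qquad P(x)=\ch W_k(\fu),\qquad
\Pi(x)=\prod_{\g_\al\subset\fm}(qx^\al)_\infty .
\]
Since $W_k(\fu)$ is stable under $\g_0$, the series $P$ is invariant under the
Weyl group of $\fl$.

For a subalgebra $\fa\subset\n$ put $\widehat\fa=\fa\otimes\C[t^{\pm1}]$ and
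$\fa_-=\fa\otimes t^{-1}\C[t^{-1}]$. We write $a(r)=a\otimes t^r$ and
$a(z)=\sum_r a(r)z^{-r-1}$. The induced module
\[
V(\fa)=U(\widehat\fa)\otimes_{U(\fa[t])}\C\vac\simeq U(\fa_-)
\]
is a vertex algebra. Its ideals are the $\widehat\fa$-submodules stable under the
translation operator $\partial$.

\begin{dfn}
A \emph{configuration} $\bN$ is a collection of partitions
$N_i=(N_{i,1}\ge N_{i,2}\ge\cdots)$, one for each simple root. Put
\[
x^\bN=\prod_iz_i^{|N_i|},\qquad (q)_\bN=\prod_{i,p}(q)_{N_{i,p}-N_{i,p+1}},
\]
\[
Q(\bN)=\sum_{i,p}N_{i,p}^2-\sum_{\{i,i'\}}\sum_pN_{i,p}N_{i',p}
-\sum_pN_{i_0,p}\,(N_{i_0+1,2p-1}+N_{i_0+1,2p}).
\]
Here $\{i,i'\}$ runs over the simple edges of the Dynkin diagram, and $i_0$ is
the long end of the double edge. For $0\le m\le\infty$ let $\cC^m$ be the set of
configurations such that $N_i$ has at most $k$ parts for $i$ long, and at most
$2k+m$ parts for $i$ short. Finally, put
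\[
\Sigma^m(x)=\sum_{\bN\in\cC^m}\frac{x^\bN q^{Q(\bN)}}{(q)_\bN}.
\]
\end{dfn}

A \emph{quasi-particle} of color $i$ and charge $p$ is a coefficient of the
series $e_i(z)^p$. A monomial in quasi-particles has \emph{type} $\bN$ if
exactly $N_{i,p}$ of its factors have color $i$ and charge at least $p$.
We use the following result of Butorac \cite{B1,B2} in type $B_n$, and of Butorac
and Ko\v zi\'c \cite{BK} in type $F_4$.

\begin{thm}\label{butorac}
The space $V(\n)$ has a basis consisting of quasi-particle monomials applied to
$\vac$, in which the vectors of type $\bN$ contribute $x^\bN q^{Q(\bN)}/(q)_\bN$
to the character. Furthermore, $H(x)=\Sigma^0(x)$.
\end{thm}

Let $R\subset V(\fu)$ be the span of the vectors $b(-1)^{k+1}\vac$, where
$b\in\Ad(G_0)e_i$ and $i$ is long. Let $I=U(\widehat\fu)\C[\partial]R$ be the
ideal generated by $R$. Each such $b$ is a long root vector, so $I$ lies in the
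kernel of the surjection $V(\fu)\to W_k(\fu)$.

\begin{thm}\label{present}
We have $W_k(\fu)\simeq V(\fu)/I$ and $P(x)=\Pi(x)\,\Sigma^\infty(x)$.
\end{thm}
\begin{proof}
Propositions~\ref{upper} and~\ref{lower} below give
\[
\Pi^{-1}\ch(V(\fu)/I)\le\Sigma^\infty\le\Pi^{-1}P.
\]
On the other hand $P\le\ch(V(\fu)/I)$, and $\Pi^{-1}$ has nonnegative
coefficients. So all these inequalities are equalities.
\end{proof}

\section{The spanning property}\label{span}
We regard $V(\fu)$ as a subspace of $V(\n)$.

\begin{lem}\label{stable}
The ideal $I$ is stable under $\fm[t]$.
\end{lem}
\begin{proof}
Let $a\in\fm$ and $b\in\Ad(G_0)e_i$ with $i$ long. Since $b$ is a long root
vector, $(\ad b)^2\g\subset\C b\subset\g_1$. But $(\ad b)^2a\in\g_2$, so
$(\ad b)^2a=0$. For $r\ge0$ it follows that
\[
a(r)\,b(-1)^{k+1}\vac=(k+1)\,b(-1)^k\,[a,b](r-1)\vac .
\]
This vanishes for $r\ge1$. For $r=0$ it lies in $R$, because $R$ is stable under
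$G_0$. Hence $\fm[t]R\subset R$. The lemma now follows from
$[a(r),\partial]=r\,a(r-1)$ and $[\fm[t],\widehat\fu]\subset\widehat\fu$.
\end{proof}

\begin{prop}\label{upper}
$\Pi^{-1}\ch(V(\fu)/I)\le\Sigma^\infty$.
\end{prop}
\begin{proof}
Consider the ideal $I'=U(\widehat\n)I$ of $V(\n)$. By Lemma~\ref{stable} and the
PBW theorem, $I'=U(\fm_-)I$. The multiplication map
$U(\fm_-)\otimes V(\fu)\to V(\n)$ is bijective, and $\ch U(\fm_-)=\Pi^{-1}$.
Therefore
\[
\ch(V(\n)/I')=\Pi^{-1}\ch(V(\fu)/I).
\]
For $i$ long and $p>k$ the vector $e_i(-1)^p\vac$ lies in $I'$. So its vertex
operator $e_i(z)^p$ acts by zero on $V(\n)/I'$. Hence this quotient is spanned by
the basis vectors of Theorem~\ref{butorac} whose type lies in $\cC^\infty$.
\end{proof}

\section{The linear independence}\label{indep}
For the lower bound we map $V(\n)$ to a tensor product of level one modules.

The algebra $\g$ is the fixed subalgebra of a diagram involution of the algebra
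$\tilde\g$ of type $D_{n+1}$ or $E_6$. This embedding has Dynkin index one. It
sends $e_i$ to a simple root vector of $\tilde\g$ if $i$ is long. If $i$ is
short, it sends $e_i$ to a sum of two such vectors, attached to orthogonal
simple roots. Fix $m<\infty$ and put
\[
\mathbb V=L_1(\tilde\g)^{\otimes k}\otimes L_1(\fl)^{\otimes m}.
\]
We let $\widehat\n$ act diagonally, on the last $m$ factors through the
projection $\n\to\fm$. Let $M=U(\widehat\n)\vac\subset\mathbb V$.

The algebra $\widehat\fu$ acts only on the first $k$ factors, where the vacuum
vector generates a copy of $L_k(\g)$. So $M=U(\fm_-)W_k(\fu)$, and
\begin{equation}\label{Mupper}
\ch M\le\Pi^{-1}P .
\end{equation}

By the Frenkel--Kac construction, $\mathbb V$ is the vertex algebra of the root
lattice of $\tilde\g^{\oplus k}\oplus\fl^{\oplus m}$. We label the simple roots of
this lattice as follows. The $l$-th copy of $\tilde\g$ contributes $\beta_{i,l}$
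for $i$ long, and $\beta_{i,2l-1},\beta_{i,2l}$ for $i$ short. In type $F_4$ we
arrange that $\beta_{3,p}$ is adjacent to $\beta_{4,p}$. The $l$-th copy of $\fl$
contributes $\beta_{i,2k+l}$ for $i$ short. Then
\begin{equation}\label{lattice}
e_i(z)=\sum_pY(e^{\beta_{i,p}},z),\qquad
(\beta_{i,p},\beta_{i,p'})=2\delta_{p,p'},\qquad
Q(\bN)=\tfrac12(\beta_\bN,\beta_\bN),
\end{equation}
where $\beta_\bN=\sum N_{i,p}\beta_{i,p}$ for $\bN\in\cC^m$. In particular, $Q$
is positive definite. We recall from \cite{FLM} that
\begin{multline}\label{vertex}
Y(e^{\gamma_1},w_1)\cdots Y(e^{\gamma_r},w_r)\vac\\
=\pm\prod_{a<b}(w_a-w_b)^{(\gamma_a,\gamma_b)}
\exp\Bigl(\sum_{s\ge1}\sum_a\frac{w_a^s}{s}\gamma_a(-s)\Bigr)
e^{\gamma_1+\dots+\gamma_r}.
\end{multline}

\begin{prop}\label{lower}
$\Sigma^\infty\le\Pi^{-1}P$.
\end{prop}
\begin{proof}
By \eqref{Mupper} it suffices to show that $\Sigma^m\le\ch M$ for every finite
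$m$. Fix a weight $\sum\nu_i\al_i$, and take variables $w_{i,a}$,
$1\le a\le\nu_i$, of color $i$. To an element $\phi$ of the graded dual of
$\mathbb V$ we attach the series
\[
C_\phi=\phi\Bigl(\prod_i\prod_ae_i(w_{i,a})\,\vac\Bigr),
\]
where the colors are taken in a fixed order. It depends only on $\phi|_M$. By
\eqref{lattice} and \eqref{vertex} it is the expansion of a rational function,
and its poles involve only differences of variables of different colors.

Let $\bN\in\cC^m$ satisfy $|N_i|=\nu_i$ for all $i$. Let $f$ be a homogeneous
polynomial in groups of $N_{i,p}$ variables, symmetric in each group. Then $f$ is
a polynomial in the power sums of the groups. The $\beta_{i,p}$ are linearly
independent, so the coefficients of the exponential in \eqref{vertex} are, up to
nonzero scalars, all monomials in these power sums. Hence there is a functional
$\phi=\phi_{\bN,f}$, supported in lattice degree $\beta_\bN$ and in $L_0$-degree
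$Q(\bN)+\deg f$, such that
\begin{equation}\label{corr}
C_\phi=\sum\pm\,f\cdot\prod(w-w')^{(\beta(w),\beta(w'))}.
\end{equation}
The sum runs over all ways to give each variable $w$ of color $i$ a label
$\beta(w)=\beta_{i,p}$, with $\beta_{i,p}$ used exactly $N_{i,p}$ times. The
variables labeled by $\beta_{i,p}$ form the corresponding group of arguments of
$f$.

Let $\bN'$ be a second configuration of the same weight. Divide the variables of
color $i$ into clusters, with $N'_{i,s}-N'_{i,s+1}$ clusters of size $s$. Let
$\rho_{\bN'}$ be the substitution which makes the variables in each cluster
equal. A term of \eqref{corr} survives this substitution only if the labels
within each cluster are distinct. In that case a cluster of size $s$ carries at
most $\min(s,p)$ of the first $p$ labels. Hence
\begin{equation}\label{dom}
N_{i,1}+\dots+N_{i,p}\le N'_{i,1}+\dots+N'_{i,p}\quad\text{for all }i,p.
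\end{equation}
So $\rho_{\bN'}(C_\phi)=0$ unless $\bN\le\bN'$ in the partial order \eqref{dom}.

If $\bN'=\bN$, then equality in \eqref{dom} forces each cluster of size $s$ to
carry the labels $\beta_{i,1},\dots,\beta_{i,s}$. The surviving terms are all
equal, because the vertex operators of one color commute. Thus
\[
\rho_\bN(C_\phi)=\Delta_\bN\cdot\bar f,
\]
where $\Delta_\bN$ is a nonzero rational function independent of $f$. The
polynomial $\bar f$ is obtained by substituting, for the group $(i,p)$, the
variables of the clusters of color $i$ and size at least $p$. Taking differences
of power sums, we see that $\bar f$ can be any polynomial which is symmetric in
the clusters of each given color and size. These polynomials have Hilbert series
$1/(q)_\bN$. For each $\bN$ we choose homogeneous polynomials $f$ such that the
$\bar f$ form a basis of this space.

We claim that the chosen functionals $\phi_{\bN,f}$ are linearly independent on
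$M$. Given a nontrivial relation, pick a minimal configuration $\bN'$ occurring
in it and apply $\rho_{\bN'}$ to the functions $C_\phi$. This kills all terms
with $\bN\ne\bN'$ and leaves a nontrivial relation between the $\bar f$, which is
impossible. Counting degrees, we get $\Sigma^m\le\ch M$.
\end{proof}

\section{The contraction}\label{contr}
Let $\fs_0\subset\g$ be the simple subalgebra with simple roots
$\al_1,\dots,\al_{n-1}$ in type $B_n$, and $\al_1,\al_2,\al_3$ in type $F_4$. It
is isomorphic to $\fs$, and its long roots are long in $\g$. In the standard
coordinates $\xi=\ve_n$ and $\xi=\ve_1-\ve_2-\ve_3+\ve_4$, respectively. So
$\ad\xi$ acts on $\fs_0$ as $\ad\varpi$, for a suitable identification
$\fs_0\simeq\fs$. We first move $\fs_0$ into general position without losing this
property.

\begin{lem}\label{transv}
There is an element $g\in G$ centralizing $\xi$ such that
$\g=\Ad(g)\fs_0\oplus\fp^-$.
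\end{lem}
\begin{proof}
We write $[d]$ for the eigenspace of $\ad\xi$ with eigenvalue $d$. Let $C$ be the
connected group with Lie algebra $\g[0]$. For each $d$ the condition
\begin{equation}\label{trd}
\g[d]=\Ad(g)\fs_0[d]\oplus\fp^-[d]
\end{equation}
is open in $g\in C$. Since $C$ is irreducible, we may treat each $d$ separately.
Put $r=n-1$ in type $B_n$ and $r=3$ in type $F_4$. Then
$\g[0]=\mso_{2r+1}\oplus\C\xi$. No root of $\fl$ vanishes on $\xi$, so $\fp^-[0]$
and $\ft\oplus\fu[0]$ are opposite Borel subalgebras of $\g[0]$.

Let $d=0$. The algebra $\fs_0[0]$ projects isomorphically onto a Levi subalgebra
$\mgl_r$ of $\mso_{2r+1}$. The subgroup $GL_r\subset SO_{2r+1}$ is spherical
\cite{Kr}, that is, it has an open orbit on the flag variety. The group and the
flag variety both have dimension $r^2$. Hence a general conjugate of $\mgl_r$ is
complementary to a given Borel subalgebra, and \eqref{trd} follows.

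Let $d\ne0$ and $\g[d]\ne0$. In type $B_n$ the spaces $\g[\pm1]$ are vector
representations of $\mso_{2r+1}$. In type $F_4$ the spaces $\g[\pm2]$ are vector
representations and the spaces $\g[\pm1]$ are spin representations of $\mso_7$.
In all cases $\dim\fs_0[d]=\dim\fu[d]=r$. The weights of $\g[d]$ have
multiplicity one, and the first $r$ of them form a chain lying above all the
others. Hence $\fu[d]$ is the only $r$-dimensional subspace stable under
$\ft\oplus\fu[0]$. By Borel's fixed point theorem, it lies in the closure of the
$C$-orbit of $\fs_0[d]$ in the Grassmannian. Since $\fu[d]$ is complementary to
$\fp^-[d]$, so is some point of this orbit.
\end{proof}

The next lemma will show that all defining relations of $W_k(\fu)$ are leading
terms of relations in $L_k(\fs)$.

\begin{lem}\label{longroot}
Let $\fs'$ be any $G$-conjugate of $\fs_0$ and let $i$ be long. Then $\fs'$
contains a long root vector lying in $\C e_i\oplus\fb^-$.
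\end{lem}
\begin{proof}
\emph{Type $B_n$.} Identify $\g$ with $\Lambda^2\C^{2n+1}$. Let $v_a$,
$-n\le a\le n$, be a weight basis of $\C^{2n+1}$, where $v_{\pm a}$ has weight
$\pm\ve_a$ and $v_0$ has weight zero. Put $U_j=\langle v_{-1},\dots,v_{-j}\rangle$.
The only positive root among the weights of $U_{i+1}\wedge U_{i-1}^\perp$ is
$\ve_i-\ve_{i+1}$. So this space lies in $\C e_i\oplus\fb^-$.

The algebra $\fs'$ is $\msl(E)$ for a pair $E,E'$ of transversal maximal isotropic
subspaces. Its long root vectors are the products $u\wedge u'$ of nonzero
orthogonal vectors $u\in E$, $u'\in E'$. Consider the conditions
\[
v=u+u'\in E\oplus E',\qquad u\perp U_{i-1}
\]
on a vector $v\in U_{i+1}$. These are $i$ linear equations on a space of
dimension $i+1$, so there is a solution $v\ne0$. As $v$ is isotropic, we have
$u\perp u'$. If $u$ and $u'$ are both nonzero, then $v\wedge u=u'\wedge u$ is the
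desired vector. Otherwise $v$ lies in one of the two subspaces, say in $E$. Since
$i<n$, there is a nonzero $u''\in E'$ orthogonal to $v$ and to $U_{i-1}$, and we
take $v\wedge u''$.

\emph{Type $F_4$.} Let $X\subset\mathbb P(\g)$ be the $15$-dimensional variety of
lines spanned by long root vectors. Its Schubert varieties
$X_\gamma=\overline{B[e_\gamma]}$ are labeled by the long roots $\gamma$. Those of
dimension $7$ are $X_{\al_1}$ and $X_{\al_2}$. For a positive long root $\gamma$
other than the highest root, the Chevalley formula (see \cite{CP}) gives
\[
\deg X_\gamma=\sum_{j:\ \langle\gamma,\al_j^\vee\rangle<0}
|\langle\gamma,\al_j^\vee\rangle|\,\deg X_{s_j\gamma}.
\]
Writing the roots in the basis of simple roots, we obtain
\[
\begin{array}{c|cccccc}
\gamma&2342&1342&1242&1222&1122&1220\\
\deg X_\gamma&1&1&1&2&2&4\\ \hline
\gamma&0122&1120&0120&1100&0100&1000\\
\deg X_\gamma&2&8&12&16&40&16
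\end{array}
\]
The long root vectors of $\fs'$ define a subvariety $Z\subset X$. It is the
Grassmannian of isotropic planes in $\C^7$ in its Pl\"ucker embedding. It has
dimension $7$, and its class in $\mathrm{Gr}(2,7)$ is $4\sigma_{2,1}$, so its
degree is $4\cdot14=56$. Write $[Z]=m_1[X_{\al_1}]+m_2[X_{\al_2}]$ with
nonnegative integers $m_1,m_2$. Then $16m_1+40m_2=56$, which forces $m_1=m_2=1$.
The number $m_i$ is the intersection number of $Z$ with the opposite Schubert
variety $\overline{B^-[e_i]}$. So $Z$ meets this variety, which is contained in
$\mathbb P(\C e_i\oplus\fb^-)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Identify $\fs$ with the subalgebra $\Ad(g)\fs_0$ of Lemma~\ref{transv}. It has
Dynkin index one, so $W_k(\fs)$ is an integrable highest weight
$\widehat\fs$-module of level $k$. Hence $W_k(\fs)=L_k(\fs)$. The operators $\xi$
and $\varpi$ agree on this space, because they agree on $\fs$ and kill $\vac$.

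Every $b\in\g_d$, $d>0$, has a unique lift $\tilde b\in\fs\cap(b+\fp^-)$, and
lifting commutes with $\ad\xi$. Let $\cF_d\subset L_k(\fs)$ be the span of the
vectors
\[
\tilde b_1(r_1)\cdots\tilde b_l(r_l)\vac,\qquad
\deg b_1+\dots+\deg b_l\le d,\quad r_j\in\Z .
\]
This is an exhaustive increasing filtration, stable under $\xi$, $L_0$ and
$\partial$. The element $[\tilde b,\tilde c]-\widetilde{[b,c]}$ is a sum of lifts
of elements of degree less than $\deg b+\deg c$, and the central term has degree
zero. So $\gr L_k(\fs)$ is a $\widehat\fu$-module, and there is a surjection
$V(\fu)\to\gr L_k(\fs)$ whose kernel is an ideal.

This ideal contains $I$. Indeed, let $b=\Ad(h)e_i$ with $h\in G_0$ and $i$ long.
Apply Lemma~\ref{longroot} to $\Ad(h^{-1})\fs$. It shows that $\fs$ contains a
long root vector in $\C b\oplus\fp^-$. Since $\fs\cap\fp^-=0$, this vector is a
nonzero multiple of $\tilde b$. Therefore $\tilde b(-1)^{k+1}\vac=0$.

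Finally, the grading of $\g$ induces a grading of $L_k(\g)$, and $\cF_d$ lies in
degrees at most $d$. Taking the component of degree $d$ maps $\cF_d/\cF_{d-1}$
onto the degree $d$ part of $W_k(\fu)$. We have obtained surjections
\[
V(\fu)/I\longrightarrow\gr L_k(\fs)\longrightarrow W_k(\fu)
\]
compatible with $\widehat\fu$, $\xi$ and $L_0$. By Theorem~\ref{present} their
composition is an isomorphism. So both maps are isomorphisms.
\end{proof}

\section{Proof of Theorem A and applications}\label{final}
It remains to express $H=\Sigma^0$ through $P=\Pi\,\Sigma^\infty$, using only the
values of $P$ which Theorem~B provides. We assume $0<|q|<1$.

For $\bN\in\cC^0$ let $\ba=(N_{i,2k})_{i\text{ short}}$, and put
\[
\Omega(\bN)=\frac{q^{Q(\bN)}}{(q)_\bN}\prod_{i\text{ short}}(q)_{N_{i,2k}}.
\]
We write $\ba=a$ in type $B_n$ and $\ba=(a,b)$ in type $F_4$. In $\Sigma^\infty$,
fix the entries $N_{i,p}$ with $p\le2k$ and sum over the remaining ones. The
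latter do not interact with the long colors, so
\[
\Sigma^\infty(x)=\sum_{\bN\in\cC^0}\Omega(\bN)\,x^\bN J_\ba(x),
\]
where $J_\ba$ is a fermionic sum for $\fl$ alone. In rank one it is evaluated by
the Durfee rectangle identity:
\[
J_a=\sum_{a=a_0\ge a_1\ge\cdots}\ \prod_{p\ge1}
\frac{z_n^{a_p}q^{a_p^2}}{(q)_{a_{p-1}-a_p}}=\frac1{(q)_a(qz_n)_a}.
\]
In rank two the evaluation is also known (see \cite{W}, \cite{FFJMM}):
\begin{align*}
J_{a,b}&=\sum_{\substack{a=a_0\ge a_1\ge\cdots\\ b=b_0\ge b_1\ge\cdots}}\
\prod_{p\ge1}\frac{z_3^{a_p}z_4^{b_p}q^{a_p^2-a_pb_p+b_p^2}}
{(q)_{a_{p-1}-a_p}(q)_{b_{p-1}-b_p}}\\
&=\frac{(qz_3z_4)_{a+b}}{(q)_a(q)_b(qz_3)_a(qz_4)_b(qz_3z_4)_a(qz_3z_4)_b}.
\end{align*}
All sequences here are eventually zero. Thus $\Phi_\ba=\Pi J_\ba$ is given by
\[
\Phi_a=\frac{(q^{a+1}z_n)_\infty}{(q)_a},\qquad
\Phi_{a,b}=\frac{(q^{a+1}z_3z_4)_b\,(q^{a+1}z_3)_\infty(q^{b+1}z_4)_\infty
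(q^{b+1}z_3z_4)_\infty}{(q)_a(q)_b},
\]
and Theorem~\ref{present} takes the form
\begin{equation}\label{Pformula}
P(x)=\sum_{\bN\in\cC^0}\Omega(\bN)\,x^\bN\,\Phi_\ba(x).
\end{equation}
The functions $\Phi_\ba$ are locally bounded, uniformly in $\ba$, and $Q$ is
positive definite. So \eqref{Pformula} converges absolutely and locally
uniformly, and $P$ is holomorphic on $T$. The same holds for $H$.

\begin{lem}\label{shift}
Let $i$ be short and $j\ge0$. Denote by $\ba-j_i$ the result of subtracting $j$
from the entry $N_{i,2k}$ of $\ba$. Then
\[
\sum_{\bN\in\cC^0:\ N_{i,2k}\ge j}\Omega(\bN)\,x^\bN\,
\Phi_{\ba-j_i}(xq^{j\al_i^\vee})=z_i^{2kj}q^{2kj^2}P(xq^{j\al_i^\vee}).
\]
\end{lem}
\begin{proof}
Adding $j$ to each of $N_{i,1},\dots,N_{i,2k}$ maps $\cC^0$ bijectively onto the
range of summation. It does not change the denominator of $\Omega(\bN)$. It
multiplies $x^\bN$ by $z_i^{2kj}$, and it increases $Q(\bN)$ by
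$2kj^2+j\sum_l|N_l|\langle\al_l,\al_i^\vee\rangle$. Now apply \eqref{Pformula}.
\end{proof}

We need the following classical Bailey pair, which is one step along the Bailey
chain from the unit pair (see \cite{A}):
\begin{equation}\label{rogers}
\begin{gathered}
\frac1{(q)_a}=\sum_{j=0}^a\frac{A_j(y)}{(q)_{a-j}(yq)_{a+j}},\\
A_j(y)=(-y)^jq^{\frac{j(3j-1)}2}\,\frac{(1-yq^{2j})\,(y)_j}{(1-y)\,(q)_j}.
\end{gathered}
\end{equation}

Put $\chi(y)=\Tr_{L_k(\fs)}y^\varpi q^{L_0}$. By Theorem~B, $P(y^\xi)=\chi(y)$.
Spectral flow by the coweight $m\varpi$ takes $L_k(\fs)$ to $L(k\Lambda_m)$, so
\begin{equation}\label{flow}
\chi(yq^m)=y^{-km(\varpi,\varpi)}\,q^{-\frac12km^2(\varpi,\varpi)}\,
\Tr_{L(k\Lambda_m)}y^\varpi q^{L_0}.
\end{equation}
Here $(\varpi,\varpi)=(n-1)/n$ for $\msl_n$, and $(\varpi,\varpi)=3$ for $\mso_7$.
Note also that $\chi_m=\chi_{-m}$.

In type $B_n$ we obtain a refinement of Theorem~A with one more variable.

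\begin{thm}\label{refined}
In type $B_n$,
\[
\Tr_{W_k(\n)}y^\xi q^{L_0}=\frac1{(yq)_\infty}\sum_{j\ge0}
A_j(y)\,y^{2kj}q^{2kj^2}\,\chi(yq^{2j}).
\]
\end{thm}
\begin{proof}
Take $x=y^\xi$, so that $z_n=y$ and $xq^{j\al_n^\vee}=(yq^{2j})^\xi$. Insert
\eqref{rogers} into $H(x)=\sum\Omega(\bN)x^\bN/(q)_a$ and note that
\[
\frac1{(q)_{a-j}(yq)_{a+j}}=\frac{\Phi_{a-j}(xq^{j\al_n^\vee})}{(yq)_\infty}.
\]
For $(yq)_\infty\ne0$ the double sum converges absolutely. The sum over $\bN$ is
computed by Lemma~\ref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem A in type $B_n$]
Put $y=1$ in Theorem~\ref{refined}. We have $A_0(1)=1$, and
$A_j(1)=(-1)^j(q^{j(3j-1)/2}+q^{j(3j+1)/2})$ for $j>0$. By \eqref{flow},
$q^{2kj^2}\chi(q^{2j})=q^{2kj^2/n}\chi_{2j}$. Since $\chi_{2j}=\chi_{-2j}$, the
terms combine into the stated sum over $\Z$.
\end{proof}

In type $F_4$ we use a shifted form of \eqref{rogers}.

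\begin{lem}\label{twosided}
For $a,b\ge0$ and $y\notin q^\Z$,
\[
\frac1{(q)_{a+b}}=\sum_{j=-b}^a
\frac{c_j}{(q)_{a-j}(q)_{b+j}(yq)_{a+j}(q/y)_{b-j}},\qquad
c_j=\frac{1-yq^{2j}}{1-y}\,y^{2j}q^{2j^2-j}.
\]
\end{lem}
\begin{proof}
Apply \eqref{rogers} with $a+b$ in place of $a$ and $v=yq^{-2b}$ in place of $y$.
Write the summation index as $l=j+b$, and substitute
\begin{gather*}
(vq)_{a+b+l}=(vq)_{2b}\,(yq)_{a+j},\qquad
(v)_l=(-v)^lq^{\binom l2}\frac{(q/y)_{2b}}{(q/y)_{b-j}},\\
(1-v)(vq)_{2b}=(1-y)\,y^{2b}q^{-b(2b+1)}(q/y)_{2b}.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem A in type $F_4$]
Choose a coweight $\mu$ with $\al_3(\mu)=1$ and $\al_4(\mu)=-1$. Take $x=y^\mu$
with $y\notin q^\Z$, so that $\Pi(x)=(q)_\infty(yq)_\infty(q/y)_\infty$.
By Lemma~\ref{twosided},
\[
\frac1{(q)_a(q)_b}=\sum_{j=-b}^ac_jK_j,\qquad
K_j=\frac{(q)_{a+b}}{(q)_a(q)_b(q)_{a-j}(q)_{b+j}(yq)_{a+j}(q/y)_{b-j}}.
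\]
Comparing with the formula for $\Phi_{a,b}$, we find
\[
\Pi(x)K_j=\begin{cases}
\Phi_{a-j,b}(xq^{j\al_3^\vee}),&j\ge0,\\
\Phi_{a,b+j}(xq^{-j\al_4^\vee}),&j<0.
\end{cases}
\]
We insert this into $H(x)=\sum\Omega(\bN)x^\bN/((q)_a(q)_b)$. We have
$|K_j|\le D^{1+|j|}|q|^{-j^2/2}$, with a constant $D$ independent of $a,b,j$ and
locally uniform in $y$. So the double sum converges absolutely and locally
uniformly, and we may apply Lemma~\ref{shift}.

Put $\zeta=s_4\mu$. Then $\al_3(\zeta)=0$ and $\al_4(\zeta)=1$. The reflection
$s_4$ maps $xq^{j\al_3^\vee}$ to $y^\zeta q^{j\xi}$, and $s_3s_4$ maps
$xq^{-j\al_4^\vee}$ to $y^\zeta q^{j\xi}$ as well. Since $P$ is invariant under
$s_3$ and $s_4$, we obtain, with $\ell=2k+2$,
\[
(1-y)\,\Pi(x)H(x)=\sum_{j\in\Z}(1-yq^{2j})\,y^{\ell j}q^{\ell j^2-j}\,
P(y^\zeta q^{j\xi}).
\]
Expand the factor $1-yq^{2j}$ and replace $j$ by $-j$ in the second sum. The
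reflection in $\al_3+\al_4$ maps $y^\zeta q^{-j\xi}$ to $y^{\zeta-\xi}q^{j\xi}$.
Hence the right hand side equals
\[
\sum_{j\in\Z}q^{\ell j^2-j}\Bigl(y^{\ell j}P(y^\zeta q^{j\xi})
-y^{1-\ell j}P(y^{\zeta-\xi}q^{j\xi})\Bigr).
\]
This series converges uniformly on a small circle around $y=1$, and hence inside
it. So we may differentiate it termwise at $y=1$. The derivatives of $P$ in the
direction $\zeta$ cancel, and only the derivative in the direction $\xi$ remains.
Since $P(y^\xi)=\chi(y)$, we get
\[
(q)_\infty^3\,H_{F_4,k}(q)=\sum_{j\in\Z}q^{\ell j^2-j}
\Bigl((1-2\ell j)\,\chi(q^j)-\frac d{dy}\chi(yq^j)\Big|_{y=1}\Bigr).
\]
The element $\varpi$ has trace zero on every finite-dimensional $\fs$-module. So
\eqref{flow} gives
\[
\chi(q^j)=q^{-\frac32kj^2}\chi_j,\qquad
\frac d{dy}\chi(yq^j)\Big|_{y=1}=-3kj\,\chi(q^j).
\]
As $2\ell-3k=k+4$, the $j$-th term is $(1-(k+4)j)\,q^{(k+4)j^2/2-j}\chi_j$.
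Replacing $j$ by $-j$ gives the stated formula.
\end{proof}

\begin{proof}[Proof of the Corollary]
i) Let $c$ be the central charge of $L_k(\fs)$. It equals $k(n^2-1)/(k+n)$ for
$\msl_n$ and $21k/(k+5)$ for $\mso_7$. The series $q^{-c/24}\chi_m$ are modular
functions for a congruence subgroup (see \cite[Chapter~13]{K}). Completing the
squares in Theorem~A gives
\begin{align*}
q^{-\delta}H_{B_n,k}&=\frac1\eta\sum_{j\in\Z}(-1)^j
q^{\frac{(2(4k+3n)j+n)^2}{8n(4k+3n)}}\,q^{-c/24}\chi_{2j},\\
q^{-\delta}H_{F_4,k}&=\frac1{\eta^3}\sum_{j\in\Z}\bigl((k+4)j+1\bigr)
q^{\frac{((k+4)j+1)^2}{2(k+4)}}\,q^{-c/24}\chi_j.
\end{align*}
Split the first sum according to $j$ modulo $2n$, and the second according to $j$
modulo $2$. The coefficients of the series $q^{-c/24}\chi_m$ are then unary theta
series of weight $1/2$ divided by $\eta$, or of weight $3/2$ divided by $\eta^3$.
These are modular functions for a congruence subgroup.

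ii) At level one the lattice construction gives
\[
\chi_m=\frac1{(q)_\infty^{n-1}}\sum_{\lambda\in\Z^n,\ \sigma(\lambda)=m}
q^{\frac12\sum\lambda_i^2-\frac{m^2}{2n}}.
\]
Hence Theorem~A becomes
\[
H_{B_n,1}=\frac1{(q)_\infty^n}\sum_{\lambda\in\Z^n,\ \sigma(\lambda)\text{ even}}
(-1)^{\sigma(\lambda)/2}\,q^{\frac12\|\lambda\|^2+\frac14\sigma(\lambda)}.
\]
It remains to note that
\[
\tfrac12\|\lambda+\lambda_0\|^2=\tfrac12\|\lambda\|^2+\tfrac14\sigma(\lambda)
+\frac n{8(3n+4)},\qquad \delta=\frac n{24}-\frac n{8(3n+4)}.\qedhere
\]
\end{proof}

\end{document}
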